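\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\aff}{aff}

\begin{document}

\title[Level sets of almost additive potentials]
{A short proof of the dimension formulas for level sets and localized
level sets of almost additive potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the two main theorems of Barral and Qu on almost
additive potentials over a mixing subshift of finite type with a weak Gibbs
metric. They concern the Hausdorff spectrum of $\lim\phi_n(x)/n$ and the
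dimension of the set where this limit equals a continuous function $\xi(x)$.
All lower bounds come from one random point, made of blocks of lengths
$1,2,3,\dots$ drawn from invariant measures that need not be ergodic. The
upper bounds come from Chebyshev's inequality and one separating hyperplane.
No Gibbs measure, ergodic theorem or approximation of measures is used, and
the boundary of the spectrum needs no separate treatment.
\end{abstract}

\maketitle

\section{Introduction}

Let $(\Sigma_A,T)$ be a topologically mixing subshift of finite type, and let
$\M$ be the compact convex set of its invariant Borel probability measures.
A sequence $\Phi=(\phi_n)_{n\ge1}$ of continuous maps $\Sigma_A\to\R^d$ is an
\emph{almost additive potential} if, for some constant $C(\Phi)$,
\[
|\phi_{n+k}-\phi_n-\phi_k\circ T^n|\le C(\Phi)\qquad(n,k\ge1).
\]
The limit $\Phi_*(\mu)=\lim_n\frac1n\int\phi_n\,d\mu$ then exists for each
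$\mu\in\M$, and we put $L_\Phi=\Phi_*(\M)$. For a continuous map
$\xi:\Sigma_A\to\R^d$, how large is the set
\[
E_\Phi(\xi)=\Big\{x\in\Sigma_A:\ \lim_{n\to\infty}\frac{\phi_n(x)}n=\xi(x)\Big\}\,?
\]

For constant $\xi$ this is the problem of multifractal analysis, studied under
various hypotheses in \cite{FF,FFW,BSS,FLW,BD,FH} among other works. Barral
and Qu \cite{BQ} (see also \cite{BQ1,BQ2}) solved it when the metric comes
from a second almost additive potential, assuming nothing beyond continuity.
They identified the spectrum with a large deviation spectrum, a conditional
variational formula and a transform of Legendre type. They also treated
non-constant $\xi$.

We reprove both results, Theorems 2.2 and 2.3 of \cite{BQ}, in full. The
argument rests on the following observation. A word of length $k$ drawn from
an arbitrary $\mu\in\M$ has entropy at least $kh_\mu$, and the mean of
$\phi_k$ is within $C(\Phi)$ of $k\Phi_*(\mu)$. Both estimates are uniform in
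$\mu$. If $\mu$ is not ergodic, a single word need not be close to its mean.
But in a concatenation of words of lengths $1,2,3,\dots$ each word is
negligible compared with the total, so the law of large numbers applies
across the words. Thanks to the uniformity, $\mu$ may change at every step,
and non-constant $\xi$ costs nothing more.

Section~\ref{s:def} contains the definitions, the statements and a comparison
with earlier proofs. Section~\ref{s:prop} proves three preliminary
propositions, and Sections~\ref{s:A} and~\ref{s:B} prove the theorems. We do
not revisit the geometric applications given in \cite{BQ}.

\section{Definitions and main results}\label{s:def}

\subsection{Definitions and classical facts}

The alphabet has $m$ letters, and all words are admissible. We write
$\Sigma_{A,k}$ for the set of words of length $k$, $[w]$ for the cylinder of
$w$, $x|_k$ for the prefix of $x$ of length $k$, and $x\wedge y$ for the
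longest common prefix of $x$ and $y$. By mixing, there is $p\ge1$ such that
for all letters $i,j$ we can fix a \emph{connecting word} $v$ of length $p$
with $ivj$ admissible. We put $S_ng=\sum_{j=0}^{n-1}g\circ T^j$.

\subsubsection{Thermodynamic formalism}
For an almost additive potential $\Theta=(\theta_n)$ set $\theta_0=0$ and
$\|\Theta\|_n=\sup\{|\theta_n(x)-\theta_n(y)|:x|_n=y|_n\}$. Note that
$\|\theta_n\|_\infty=O(n)$. If $\Theta$ is real valued, put
$\Theta[w]=\sup_{[w]}\exp\theta_{|w|}$. Then
\begin{equation}\label{submult}
\Theta[uv]\le e^{C(\Theta)}\,\Theta[u]\,\Theta[v],
\end{equation}
so the pressure
$P(\Theta)=\lim_n\frac1n\log\sum_{w\in\Sigma_{A,n}}\Theta[w]$ exists.

The following textbook facts are the only results used without proof.
\begin{itemize}
\item[(F1)] The entropy $h_\mu$ is affine on $\M$ and equals
$\inf_kH_k(\mu)/k$, where $H_k(\mu)=-\sum_{w\in\Sigma_{A,k}}\mu[w]\log\mu[w]$.
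In particular it is upper semi-continuous, with values in $[0,\log m]$. For
continuous $g:\Sigma_A\to\R$ one has
$P((S_ng)_n)=\sup_{\mu\in\M}(h_\mu+\int g\,d\mu)$. See
\cite[Chapters 4, 8, 9]{Wa}.

\item[(F2)] Hausdorff and packing dimensions are countably stable,
$\dim_H\le\underline{\dim}_B$, and $\dim_H\le\dim_P\le\overline{\dim}_B$. If
$\rho$ is a Borel probability measure with
$\liminf_{r\to0}\log\rho(B(x,r))/\log r\ge s$ almost everywhere, then every
Borel set of positive measure has Hausdorff dimension at least $s$. See
\cite{Fa}; the proofs work in any separable metric space.

\item[(F3)] A closed convex subset of Euclidean space can be strictly
separated from any point outside it \cite[\S11]{R}.

\item[(F4)] If $(D_j)$ are martingale differences with $\Ex|D_j|^2=O(j^2)$,
then $\sum_{j\le k}D_j=o(k^2)$ almost surely. Indeed, the martingale
$\sum_{j\le k}D_j/j^2$ is bounded in $L^2$, hence converges, and Kronecker's
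lemma applies \cite[Chapter 12]{Wi}.
\end{itemize}

The next proposition is well known (see \cite{CFH,FH}). It is proved in
Section~\ref{s:prop}, as are the two that follow it.

\begin{prop}\label{p:aa}
Let $\Theta$ be an almost additive potential.
\begin{enumerate}
\item $|\int\theta_k\,d\mu-k\Theta_*(\mu)|\le C(\Theta)$ for all $\mu\in\M$ and
$k\ge1$. Hence $\Theta_*$ is continuous and affine, and $L_\Theta$ is compact
and convex.
\item $\|\Theta\|_n=o(n)$.
\item If $\Theta$ is real valued, then
$P(\Theta)=\max_{\mu\in\M}(h_\mu+\Theta_*(\mu))$.
\end{enumerate}
\end{prop}

\subsubsection{The weak Gibbs metric}
From now on we fix an $\R^d$-valued almost additive potential $\Phi$ and a
real valued one $\Psi=(\psi_n)$. As in \cite{BQ}, we assume that
$a:=-\max\psi_1-C(\Psi)$ is positive. With $b:=-\min\psi_1+C(\Psi)$ we have
\begin{equation}\label{ab}
a\le\psi_k-\psi_{k+1}\le b\quad(k\ge0),\qquad
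\chi(\mu):=-\Psi_*(\mu)\in[a,b].
\end{equation}
All dimensions refer to the ultrametric $d_\Psi(x,y)=\Psi[x\wedge y]$ for
$x\ne y$, which induces the usual topology. The sequence $\Psi[x|_k]$
decreases to $0$, and the closed ball $B(x,r)$ is the cylinder of the shortest
prefix $w$ of $x$ with $\Psi[w]\le r$. Thus for $n\ge1$ the balls of radius
$e^{-n}$ form a partition of $\Sigma_A$, indexed by
\[
\B_n=\{w:\ \Psi[w]\le e^{-n}<\Psi[w^*]\},
\]
where $w^*$ is $w$ without its last letter.

\subsubsection{Three dimension functions}\

\smallskip\noindent
\textbf{(1) The large deviation spectrum.} Let $f(\alpha,n,\eps)$ count the
words $w\in\B_n$ such that $\big|\phi_{|w|}(x)/|w|-\alpha\big|<\eps$ for some
$x\in[w]$. Put
\[
\underline\Lambda(\alpha)=\lim_{\eps\to0}\liminf_{n\to\infty}
\frac{\log f(\alpha,n,\eps)}n,\qquad
\overline\Lambda(\alpha)=\lim_{\eps\to0}\limsup_{n\to\infty}
\frac{\log f(\alpha,n,\eps)}n .
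\]
Their equality on $L_\Phi$ is part of Theorem~\ref{t:A}, and the common value
is written $\Lambda(\alpha)$.

\smallskip\noindent
\textbf{(2) The conditional variational formula.} For $\alpha\in L_\Phi$ put
\[
\E(\alpha)=\max\{h_\mu/\chi(\mu):\ \mu\in\M,\ \Phi_*(\mu)=\alpha\}.
\]
The maximum exists by compactness and upper semi-continuity. We fix a
maximizer $\mu_\alpha$ for each $\alpha$.

Following \cite{BQ}, a function $g$ on $L_\Phi$ is \emph{weakly concave} if
there is $c\ge1$ with the following property: to all $\alpha,\beta\in L_\Phi$
correspond $\gamma_1,\gamma_2\in[c^{-1},c]$ such that
\begin{equation}\label{weak}
\lambda g(\alpha)+(1-\lambda)g(\beta)\le
g\Big(\frac{\lambda\gamma_1\alpha+(1-\lambda)\gamma_2\beta}
{\lambda\gamma_1+(1-\lambda)\gamma_2}\Big)\qquad(0\le\lambda\le1).
\end{equation}
We write $\aff$ for the affine hull and $\ri$ for the relative interior.

\begin{prop}\label{p:E}
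The function $\E$ is weakly concave. It is lower semi-continuous at each point
of $\ri(L_\Phi)$, and at each point of $L_\Phi$ if $L_\Phi$ is a polyhedron.
\end{prop}

\noindent
\textbf{(3) The metric pressure and its transform.} For $z,\alpha\in\R^d$, let
$\langle z,\Phi-\alpha\rangle$ be the potential
$(\langle z,\phi_n-n\alpha\rangle)_{n\ge1}$.

\begin{prop}\label{p:tau}
The function $t\mapsto P(\langle z,\Phi-\alpha\rangle+t\Psi)$ has a unique
zero $\tau(z,\alpha)$, and
\begin{equation}\label{tau}
\tau(z,\alpha)
=\max_{\mu\in\M}\frac{h_\mu+\langle z,\Phi_*(\mu)-\alpha\rangle}{\chi(\mu)}
=\lim_{n\to\infty}\frac1n\log\sum_{w\in\B_n}\langle z,\Phi-\alpha\rangle[w].
\end{equation}
\end{prop}

As in \cite{BSS,BQ}, put $\tau^\star(\alpha)=\inf_{z\in\R^d}\tau(z,\alpha)$.

\subsection{Main results}

Write $\D(\alpha)=\dim_HE_\Phi(\alpha)$. The empty set has dimension $0$, and
an empty supremum is $0$.

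\begin{thm}[Level sets; {\cite[Theorem 2.2]{BQ}}]\label{t:A}\
\begin{enumerate}
\item The set $E_\Phi(\alpha)$ is nonempty exactly when $\alpha\in L_\Phi$. On
$L_\Phi$,
\[
\D=\underline\Lambda=\overline\Lambda=\E=\tau^\star,
\]
and this function is weakly concave.
\item The limit $D(\Psi)=\lim_n\frac1n\log\#\B_n$ exists, and
\[
\dim_H\Sigma_A=\dim_B\Sigma_A=D(\Psi)=\max_{L_\Phi}\Lambda .
\]
\end{enumerate}
\end{thm}

\begin{thm}[Localized level sets; {\cite[Theorem 2.3]{BQ}}]\label{t:B}
Let $\xi:\Sigma_A\to\aff(L_\Phi)$ be continuous, and put
\[
s_0=\sup\{\D(\alpha):\alpha\in\xi(\Sigma_A)\cap\ri(L_\Phi)\},\qquad
s_1=\sup\{\D(\alpha):\alpha\in\xi(\Sigma_A)\cap L_\Phi\}.
\]
\begin{enumerate}
\item $\dim_HE_\Phi(\xi)\ge s_0$.
\item $E_\Phi(\xi)$ is dense whenever $\xi(\Sigma_A)\subset L_\Phi$.
\item If $s_0=s_1$, then $\dim_HE_\Phi(\xi)=\dim_PE_\Phi(\xi)=s_1$.
\item Suppose that $\xi(\Sigma_A)\subset L_\Phi$, and that $d=1$ or, more
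generally, that $L_\Phi$ is a polyhedron. Then $E_\Phi(\xi)$ is dense and
$\dim_HE_\Phi(\xi)=\dim_PE_\Phi(\xi)=s_1$.
\end{enumerate}
\end{thm}

In \cite{BQ}, part (4) is stated for $d=1$.

\begin{rem}[Earlier proofs]
(1) The lower bound in \cite{BQ} approximates the measures $\mu_\alpha$ by
Markov measures, for $\alpha$ in finer and finer grids, and the potentials by
H\"older ones. It then selects typical words with the ergodic and
Shannon--McMillan--Breiman theorems, and chooses the block lengths recursively
to absorb the errors. Proposition~\ref{p:key} replaces all of this.

(2) In \cite{BQ}, the existence of $\Lambda$, its weak concavity and the
inequality $\Lambda\le\E$ each have their own counting argument. The identity
$\Lambda=\tau^\star$ is taken from \cite{BSS} for H\"older potentials and
interior points. It is then extended in turn to the boundary, to general
potentials and to degenerate $L_\Phi$. Here the identities follow from the
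single cycle \eqref{cycle}, and weak concavity is read off from $\E$.

(3) Cuneo's theorem \cite{Cu} reduces almost additive potentials to additive
ones. These are merely continuous, so the reduction does not remove the
difficulties above. For constant $\xi$, other known approaches use equilibrium
states of approximating potentials \cite{Cl2} or the entropy of sets of generic
points \cite{PS,FLP}. We use none of these results.
\end{rem}

\begin{rem}[Sources of the ideas]
Building points of a level set by concatenation is classical
\cite{FF,FFW,FLW}. Independent blocks of a fixed length, used to replace a
non-ergodic measure, are the $n$th level Bernoulli measures of \cite{JJOP}.
Steering the next block by the value of $\xi$ on the current cylinder is due to
Barral and Qu, who in \cite{BQ1} also derive the lower bound for constant $\xi$
from the localized problem. Computing the dimension of a measure by a law of
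large numbers is standard \cite{Bi}. Convex duality between pressure and
conditional variational formulas appears in \cite{FH} for the entropy spectrum
on its whole domain, and in \cite{Cl1} for dimension spectra at interior
points. The estimate \eqref{approx} is also known \cite{FH}. What this note
adds is the use of a single random block of each length, with no selection of
typical words, and the resulting arrangement of the proof.
\end{rem}

\section{Proofs of Propositions \ref{p:aa}, \ref{p:E} and \ref{p:tau}}
\label{s:prop}

\subsection{Proof of Proposition \ref{p:aa}}
Write $C=C(\Theta)$, and fix $0\le i<k$. Cut $\{0,\dots,n-1\}$ just before each
integer congruent to $i$ modulo $k$. There are at most $n/k+1$ cuts, and all
pieces except possibly the first and the last have length $k$. By almost
additivity,
\[
\Big|\theta_n-\sum_{0\le j<n,\ j\equiv i\ (\mathrm{mod}\ k)}
\theta_k\circ T^j\Big|\le Cn/k+O_k(1).
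\]
Averaging over $i$ gives
\begin{equation}\label{approx}
\|\theta_n-S_n(\theta_k/k)\|_\infty\le Cn/k+O_k(1).
\end{equation}

(1) Integrate \eqref{approx}, divide by $n$ and let $n\to\infty$. The resulting
inequality shows that $\Theta_*$ is a uniform limit of continuous affine maps.

(2) For continuous $g$, the oscillation of $S_ng$ on cylinders of length $n$ is
$o(n)$, by uniform continuity. So \eqref{approx} gives
$\limsup_n\|\Theta\|_n/n\le2C/k$ for every $k$.

(3) By \eqref{approx}, replacing $\Theta$ with $(S_n(\theta_k/k))_n$ changes
both $P(\Theta)$ and $\sup_\mu(h_\mu+\Theta_*(\mu))$ by at most $C/k$. Apply
(F1) and let $k\to\infty$. The supremum is attained by upper semi-continuity.
\qed

\subsection{Proof of Proposition \ref{p:E}}
Take $\gamma_1=1/\chi(\mu_\alpha)$ and $\gamma_2=1/\chi(\mu_\beta)$, which lie
in $[1/b,1/a]$. Put
\[
\gamma=\lambda\gamma_1+(1-\lambda)\gamma_2,\qquad
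\nu=\gamma^{-1}\big(\lambda\gamma_1\mu_\alpha+(1-\lambda)\gamma_2\mu_\beta\big)
\in\M .
\]
Then $\chi(\nu)=1/\gamma$ and
$h_\nu=(\lambda\E(\alpha)+(1-\lambda)\E(\beta))/\gamma$. So the inequality
$h_\nu/\chi(\nu)\le\E(\Phi_*(\nu))$ is exactly \eqref{weak} for $\E$.

Now fix $\alpha\in L_\Phi$, and let $0<t<1$. The measures
$(1-t)\mu_\alpha+t\mu$, $\mu\in\M$, show that
\[
\E\ge\frac{(1-t)h_{\mu_\alpha}}{(1-t)\chi(\mu_\alpha)+tb}
\quad\text{on the set }(1-t)\alpha+tL_\Phi .
\]
This bound tends to $\E(\alpha)$ as $t\to0$. It remains to see that the set is
a neighborhood of $\alpha$ in $L_\Phi$, that is,
$\alpha+(\beta-\alpha)/t\in L_\Phi$ for all $\beta\in L_\Phi$ close enough to
$\alpha$. This is clear if $\alpha\in\ri(L_\Phi)$. It also holds if $L_\Phi$ is
defined by finitely many affine inequalities: those that are equalities at
$\alpha$ are preserved by dilations about $\alpha$, and the others hold near
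$\alpha$. \qed

\subsection{Proof of Proposition \ref{p:tau}}
Let $w\in\B_n$, $k=|w|$ and $x\in[w]$. By \eqref{ab} we have
$-bk\le-n<-a(k-1)$ and
$-n\ge\psi_k(x)\ge\psi_{k-1}(x)-b\ge-n-\|\Psi\|_{k-1}-b$. Hence, uniformly in
$w\in\B_n$ and $x\in[w]$,
\begin{equation}\label{balls}
n/b\le|w|\le n/a+1,\qquad\psi_{|w|}(x)=-n+o(n).
\end{equation}

Let $\tau$ be the maximum in \eqref{tau}, let $Z_n$ be the sum in \eqref{tau},
and put $\Theta=\langle z,\Phi-\alpha\rangle+t\Psi$. By
Proposition~\ref{p:aa}(3) and \eqref{ab}, $P(\Theta)$ has the sign of $\tau-t$.
So $\tau$ is the unique zero. Put
\[
Q=\sum_{\text{all words }w}\Theta[w],\qquad
Q_n=\sum_{w\in\B_n}\Theta[w].
\]
By \eqref{balls}, $Q_n=Z_ne^{-tn+o(n)}$.

If $t>\tau$, then $P(\Theta)<0$, so $Q_n\le Q<\infty$. Thus
$\limsup_n\frac1n\log Z_n\le t$.

If $t<\tau$, then $Q=\infty$. A word of length at least $n/a$ has a prefix in
$\B_n$. So every word is a concatenation of $j\ge0$ words of $\B_n$ and a word
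shorter than $n/a$. By \eqref{submult},
\[
\infty=Q\le\Big(\sum_{|v|<n/a}\Theta[v]\Big)
\sum_{j\ge0}\big(e^{C(\Theta)}Q_n\big)^j .
\]
Hence $Q_n\ge e^{-C(\Theta)}$ for all $n$, and
$\liminf_n\frac1n\log Z_n\ge t$. \qed

\section{Proof of Theorem \ref{t:A}}\label{s:A}

We show that for every $\alpha\in L_\Phi$,
\begin{equation}\label{cycle}
\E(\alpha)\le\D(\alpha)\le\underline\Lambda(\alpha)\le\overline\Lambda(\alpha)
\le\tau^\star(\alpha)\le\E(\alpha).
\end{equation}
The middle inequality is trivial. Weak concavity then follows from
Proposition~\ref{p:E}.

\subsection{The domain of the spectrum, and $\E(\alpha)\le\D(\alpha)$}
\label{ss:domain}
Let $\alpha\in L_\Phi$. Proposition~\ref{p:key} below, whose proof does not use
the present section, applies with $\xi\equiv\alpha$. It gives
$E_\Phi(\alpha)\ne\emptyset$ and $\D(\alpha)\ge\E(\alpha)$.

Let $\alpha\notin L_\Phi$. By (F3) and scaling, there is $z$ with
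$\langle z,\beta-\alpha\rangle<-\log m$ for all $\beta\in L_\Phi$. Then
$P(\langle z,\Phi-\alpha\rangle)<0$ by Proposition~\ref{p:aa}(3). A point
$x\in E_\Phi(\alpha)$ would give
$P(\langle z,\Phi-\alpha\rangle)\ge\lim_n\langle z,\phi_n(x)/n-\alpha\rangle=0$.
So $E_\Phi(\alpha)$ is empty.

\subsection{$\D(\alpha)\le\underline\Lambda(\alpha)$}
Put
\[
J_N(\alpha,\eps)=\{x:\ |\phi_k(x)/k-\alpha|<\eps\text{ for all }k\ge N\},
\qquad J(\alpha,\eps)=\bigcup_NJ_N(\alpha,\eps).
\]
For $n\ge bN$, \eqref{balls} shows that $J_N(\alpha,\eps)$ meets at most
$f(\alpha,n,\eps)$ balls of radius $e^{-n}$. By (F2),
\begin{align*}
\dim_HJ(\alpha,\eps)&\le\liminf_n\tfrac1n\log f(\alpha,n,\eps),\\
\dim_PJ(\alpha,\eps)&\le\limsup_n\tfrac1n\log f(\alpha,n,\eps).
\end{align*}
Moreover $E_\Phi(\beta)\subset J(\alpha,\eps)$ whenever $|\beta-\alpha|<\eps$.
The first bound therefore gives $\D(\alpha)\le\underline\Lambda(\alpha)$.

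For use in Section~\ref{s:B}, we note that the second bound gives
\begin{equation}\label{packing}
\dim_P\bigcup_{\alpha\in\Omega}E_\Phi(\alpha)\le\sup_\Omega\overline\Lambda
\qquad(\Omega\subset L_\Phi).
\end{equation}
Indeed, let $t>\sup_\Omega\overline\Lambda$. For each $\alpha\in\Omega$ choose
$\eps_\alpha>0$ with $\dim_PJ(\alpha,\eps_\alpha)<t$. Countably many of the
open balls $\{|\beta-\alpha|<\eps_\alpha\}$ cover $\Omega$, so the left side of
\eqref{packing} is at most $t$.

\subsection{$\overline\Lambda(\alpha)\le\tau^\star(\alpha)$}
Fix $z\in\R^d$. By \eqref{balls}, each word counted by $f(\alpha,n,\eps)$
contributes at least $e^{-\eps|z|(n/a+1)}$ to the sum in \eqref{tau}. Hence
\[
\limsup_n\tfrac1n\log f(\alpha,n,\eps)\le\tau(z,\alpha)+\eps|z|/a .
\]
Let $\eps\to0$, then take the infimum over $z$.

\subsection{$\tau^\star(\alpha)\le\E(\alpha)$}
Let $t>\E(\alpha)$, and consider
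\[
K=\{(\Phi_*(\mu)-\alpha,\,r):\ \mu\in\M,\ r\le h_\mu-t\chi(\mu)\}
\subset\R^d\times\R .
\]
This set is convex, because $\Phi_*$, $\chi$ and the entropy are affine. It is
closed, because $\M$ is compact, $\Phi_*$ and $\chi$ are continuous, and the
entropy is upper semi-continuous. It misses the origin, because $t>\E(\alpha)$.

By (F3) there is $(z,q)$ with $\langle z,y\rangle+qr<0$ for all $(y,r)\in K$.
Since $\alpha\in L_\Phi$, the set $K$ contains a point $(0,r)$ with $r<0$. So
$q>0$, and we may take $q=1$. Then
\[
h_\mu+\langle z,\Phi_*(\mu)-\alpha\rangle<t\chi(\mu)\qquad(\mu\in\M),
\]
and \eqref{tau} gives $\tau^\star(\alpha)\le\tau(z,\alpha)\le t$. Letting
$t\downarrow\E(\alpha)$ completes the proof of \eqref{cycle}, and of part (1).

\subsection{The dimension of $\Sigma_A$}
Taking $z=0$ in \eqref{tau} shows that $D(\Psi)$ exists and equals
$\max_\mu h_\mu/\chi(\mu)=\max\E$. Since $\B_n$ indexes the partition into
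balls of radius $e^{-n}$, we also have $D(\Psi)=\dim_B\Sigma_A$. By part (1),
\[
D(\Psi)=\max\E=\max\Lambda=\max\D\le\dim_H\Sigma_A\le\dim_B\Sigma_A=D(\Psi).
\]
This proves part (2). \qed

\section{Proof of Theorem \ref{t:B}}\label{s:B}

\begin{prop}\label{p:key}
Let $u$ be a nonempty word, and let $\xi:\Sigma_A\to\R^d$ be continuous with
$\xi([u])\subset L_\Phi$. Then $E_\Phi(\xi)\cap[u]$ is nonempty, and
\[
\dim_H\big(E_\Phi(\xi)\cap[u]\big)\ge s:=\inf_{x\in[u]}\E(\xi(x)).
\]
\end{prop}

\begin{proof}
\emph{The random point.} Fix a point $x_w\in[w]$ for each word $w$. We define
random words $U_0=u,U_1,U_2,\dots$ as follows. Given $U_{k-1}$, put
\[
\alpha_k=\xi(x_{U_{k-1}}),\qquad\nu_k=\mu_{\alpha_k}.
\]
Draw $W_k\in\Sigma_{A,k}$, giving each word $w$ the probability $\nu_k[w]$. Set
$U_k=U_{k-1}V_kW_k$, where $V_k$ is the connecting word between the last letter
of $U_{k-1}$ and the first letter of $W_k$. Each $U_k$ takes finitely many
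values, so no measurability question arises.

The length $n_k=|u|+kp+k(k+1)/2$ of $U_k$ is not random, and $n_k\sim k^2/2$.
Let $X\in[u]$ be the point with prefixes $U_k$, and let $\rho$ be its law. The
word $U_k$ and the sequence $(W_1,\dots,W_k)$ determine each other, so
\begin{equation}\label{mass}
\rho[U_k]=\prod_{j\le k}\nu_j[W_j].
\end{equation}

\emph{The law of large numbers.} Consider the random vectors
\[
Y_k=\big(\phi_k(x_{W_k}),\ -\psi_k(x_{W_k}),\ -\log\nu_k[W_k]\big).
\]
By Proposition~\ref{p:aa}(1) and (2),
\[
\Ex(Y_k\mid U_{k-1})=\big(k\alpha_k,\ k\chi(\nu_k),\ H_k(\nu_k)\big)+o(k),
\]
the error being at most $C(\Phi)+C(\Psi)+\|\Phi\|_k+\|\Psi\|_k$.

The first two entries of $Y_k$ are $O(k)$. The third is nonnegative, and for
$t\ge0$ it exceeds $k\log m+t$ with probability at most $e^{-t}$, because there
are at most $m^k$ words of length $k$. Hence $\Ex|Y_k|^2=O(k^2)$. We apply (F4)
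to $D_j=Y_j-\Ex(Y_j\mid U_{j-1})$ and obtain, almost surely,
\begin{equation}\label{lln}
\sum_{j\le k}Y_j
=\sum_{j\le k}\big(j\alpha_j,\ j\chi(\nu_j),\ H_j(\nu_j)\big)+o(k^2).
\end{equation}
Fix an outcome satisfying \eqref{lln}, and put
$R_k=\sum_{j\le k}j\chi(\nu_j)$. Note that $R_k\ge ak^2/2$.

\emph{The point $X$ lies in $E_\Phi(\xi)$.} Let $n_k\le n\le n_{k+1}$. The word
$X|_n$ consists of $W_1,\dots,W_k$ and at most $k+1$ other pieces, whose total
length is $O(k)$. By almost additivity,
\[
\Big|\phi_n(X)-\sum_{j\le k}\phi_j(x_{W_j})\Big|
\le O(k)+\sum_{j\le k}\|\Phi\|_j=o(k^2),
\]
and likewise for $\Psi$. So \eqref{lln} gives, uniformly for
$n_k\le n\le n_{k+1}$,
\begin{equation}\label{sums}
\phi_n(X)=\sum_{j\le k}j\alpha_j+o(k^2),\qquad-\psi_n(X)=R_k+o(k^2).
\end{equation}
Now $\alpha_j\to\xi(X)$ by continuity of $\xi$ at $X$, and
$n\sim\sum_{j\le k}j$. Hence $\phi_n(X)/n\to\xi(X)$.

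\emph{The local dimension at $X$.} By (F1) and the choice of $\nu_j$,
\[
H_j(\nu_j)\ge jh_{\nu_j}=j\,\E(\alpha_j)\,\chi(\nu_j)\ge s\,j\chi(\nu_j).
\]
So \eqref{mass} and \eqref{lln} give $-\log\rho[U_k]\ge sR_k+o(k^2)$. For small
$r>0$ choose $k$ with $\Psi[U_{k+1}]\le r<\Psi[U_k]$. Then
$B(X,r)\subset[U_k]$, and $-\log r\le-\psi_{n_{k+1}}(X)=R_k+o(k^2)$ by
\eqref{sums}. Therefore
\[
\liminf_{r\to0}\frac{\log\rho(B(X,r))}{\log r}
\ge\liminf_{k\to\infty}\frac{sR_k+o(k^2)}{R_k+o(k^2)}=s .
\]
The Borel set $E_\Phi(\xi)\cap[u]$ has $\rho$-measure $1$. It is thus nonempty,
and (F2) gives the bound on its dimension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:B}]
Recall that $\D=\E=\overline\Lambda$ on $L_\Phi$.

(1) Let $\alpha=\xi(x)\in\ri(L_\Phi)$. Since $\xi$ is continuous with values in
$\aff(L_\Phi)$, we have $\xi([x|_n])\subset L_\Phi$ for large $n$. By
Proposition~\ref{p:E}, $\inf_{[x|_n]}\E\circ\xi\to\E(\alpha)$.
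Proposition~\ref{p:key} with $u=x|_n$ then gives
$\dim_HE_\Phi(\xi)\ge\E(\alpha)$.

(2) Proposition~\ref{p:key} applies to every cylinder.

(3) By Section~\ref{ss:domain}, $E_\Phi(\xi)$ is contained in the union of the
sets $E_\Phi(\alpha)$ with $\alpha\in\xi(\Sigma_A)\cap L_\Phi$. So
\eqref{packing} gives $\dim_PE_\Phi(\xi)\le s_1$, whether or not $s_0=s_1$.
Combine this with (1).

(4) If $d=1$, then $L_\Phi$ is a compact interval, hence a polyhedron. For a
polyhedron, Proposition~\ref{p:E} gives lower semi-continuity at every point.
As $\xi(\Sigma_A)\subset L_\Phi$, the argument of (1) now applies to every
$x\in\Sigma_A$, and gives $\dim_HE_\Phi(\xi)\ge s_1$. The upper bound was
proved in (3), and density in (2).
\end{proof}

\begin{rem}
The proof also gives the extension of (1) in \cite[Remark 2.4(2)]{BQ}. Suppose
that $\xi:\Sigma_A\to\aff(L_\Phi)$ is continuous at each point outside a set
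$N$. Suppose also that $x\notin N$, that $\alpha=\xi(x)\in\ri(L_\Phi)$, and
that $\D(\alpha)>\dim_HN$. In Proposition~\ref{p:key}, continuity was used only
at the point $X$, and not in the estimate of the local dimension. For $u=x|_n$
with $n$ large we have $s>\dim_HN$, so by (F2) the discontinuity set of $\xi$
is $\rho$-null. Hence again $\dim_HE_\Phi(\xi)\ge\D(\alpha)$.
\end{rem}

\end{document}
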